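\documentclass{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Ph}{\widehat P}
\newcommand{\pth}{\mathsf{path}}
\newcommand{\pa}{\mathsf{pa}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}

\title{Learning a Tree-Structured Ising Model\\ for Optimal Predictions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
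We consider learning a tree Ising model on $p$ nodes so that all marginals on $k$ variables are accurate in total variation. We give a polynomial-time algorithm that, from $n$ samples, returns a single tree model with error $O(\sqrt{k\log p/n})$ for every $k$ at once, and we prove a matching lower bound for every $2\le k\le p$. Interactions and external fields are arbitrary, and the algorithm tolerates misspecification. Efficient algorithms with the optimal rate were previously known only for bounded $k$ without external field, and for $k$ of order $p$. The proof also shows that the distance between the $k$-wise marginals of two tree Ising models is at most $O(k)$ times the distance between their pairwise marginals, which is sharp.
\end{abstract}

\section{Introduction}

A fitted graphical model is typically used to answer queries about a few of its variables: some are observed, and the conditional law of another is computed. Bresler and Karzand \cite{BK} proposed judging a learned model $Q$ by such queries, through the \emph{small-set total variation} (ssTV)
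\[
\LL^{(k)}(P,Q)=\max_{|S|\le k}\TV(P_S,Q_S),
\]
where $P_S$ is the marginal of $P$ on $S$. This loss controls the average error of posteriors given $k-1$ observations. For a model on $p$ variables, $\LL^{(p)}$ is the ordinary total variation.

An Ising model on a tree $\T=(V,\mathcal E)$ with $|V|=p\ge2$ is a distribution
\[
P(x)\propto\exp\Big(\sum_{(i,j)\in\mathcal E}\theta_{ij}x_ix_j+\sum_{i\in V}\theta_ix_i\Big),\qquad x\in\{-1,+1\}^V .
\]
Let $\PP$ consist of these models, over all trees, together with their limits. Thus $\PP$ is the set of all tree-structured distributions on $\{-1,+1\}^V$.

The main theorem of \cite{BK} assumes that there is no external field ($\theta_i=0$) and that $|\theta_{ij}|\le\beta$. It states that the Chow--Liu algorithm \cite{CL} achieves $\LL^{(2)}\le\eta$ from $O(\max\{\eta^{-2},e^{2\beta}\}\log p)$ samples. Boix-Adser\`a, Bresler and Koehler \cite{BBK} removed the term $e^{2\beta}$ with a new algorithm, Chow-Liu++. Both papers exclude external fields, and both reach larger $k$ through an inequality that loses a factor $k2^k$. External fields and the correct dependence on $k$ are among the open problems listed in \cite{BK}. We settle the two together.

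\begin{theorem}\label{t:intro}
There are an absolute constant $C$ and an algorithm with the following property. Given $\delta\in(0,1)$ and $n$ i.i.d.\ samples from any $P\in\PP$, it uses $O(np^2+p^3)$ arithmetic operations and returns $Q\in\PP$ such that, with probability at least $1-\delta$,
\[
\LL^{(k)}(P,Q)\le C\sqrt{\frac{k\log(p/\delta)}{n}}\qquad\text{for all }k\le p .
\]
Conversely, for every $2\le k\le p$ and every estimator there is a $P\in\PP$, with no external field, on which the loss $\LL^{(k)}$ is at least $C^{-1}\min\{1,\sqrt{k\log p/n}\}$ with probability at least $1/4$.
\end{theorem}

The sample complexity is therefore $\Theta(k\eta^{-2}\log p)$ for all $k$. The algorithm does not take $k$ as input, and it reads only the empirical pairwise marginals. Theorem~\ref{t:robust} extends the result to samples that do not come from a tree. The analysis also gives the following comparison, where $H^2$ is the squared Hellinger distance.

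\begin{corollary}\label{c:local}
Let $P,P'\in\PP$, on possibly different trees. For all $k$ and all $S\subseteq V$,
\[
\LL^{(k)}(P,P')\le Ck\,\LL^{(2)}(P,P'),\qquad
H^2(P_S,P'_S)\le C|S|\max_{|A|\le3}H^2(P_A,P'_A).
\]
\end{corollary}

Linear growth is necessary. If $P$ is the point mass on the all-plus vector, and under $P'$ the spins are independently minus with probability $\gamma$, then
\begin{equation}\label{e:tight}
\LL^{(k)}(P,P')=1-(1-\gamma)^k .
\end{equation}

\subsection{Related work}

The closest work is \cite{BBK}. Chow-Liu++ turns pairwise correlations of a zero-field model, known to within $\gamma$, into a model with $\LL^{(2)}=O(\gamma)$. With the comparison inequality of \cite{BK}, this gives $O(k^24^k\eta^{-2}\log p)$ samples for $\LL^{(k)}$. The same paper shows that Chow--Liu fails under misspecification. We borrow from it the deterministic formulation of the problem, and the plan of cutting the tree at weak edges and treating the pieces by metric methods. That weak edges damp errors along a path was already used in \cite{BK}. Noisy samples from zero-field models are studied in \cite{NKS}.

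Choo, Dagan, Daskalakis and Kandiros \cite{CDDK} bound the total variation between the leaf distributions of two zero-field latent trees with $k$ leaves by $O(Dk^5)$ times the largest discrepancy in leaf correlations, where $D$ is the smaller diameter. As they point out, a bound of this kind should make the dependence on $k$ above polynomial. Their hypothesis involves only the leaves, so Corollary~\ref{c:local} does not imply their theorem. They also fit the parameters of a known tree by linear programming, as we will. Two-state latent trees with general edge channels were treated by Cryan, Goldberg and Goldberg \cite{CGG}.

For $k=p$, Daskalakis and Pan \cite{DP21} proved that Chow--Liu needs $O(p\eta^{-2}\log p)$ samples, with arbitrary fields. This matches the bound for exhaustive search in \cite{DMR} and the lower bound of Koehler \cite{Koe}. Bhattacharyya et al.\ \cite{BGPV} obtained a nearly optimal bound for general alphabets. Our condition on the input is modelled on the ``strong 4-consistency'' of \cite{DP21}, where edges are also classified by strength. For $S=V$, a Hellinger localization across two trees was proved in \cite{DP17}.

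We use two further ideas from elsewhere. One is the layering partition of a graph and its associated tree \cite{CD,CDNRV}; our bound on its clusters adapts the argument for graphs of bounded tree-length \cite{DG}. The other is the approximate chain rule for Hellinger distance \cite{Jay,FHQR}, which we extend to a family of divergences. We prove both in the form needed.

\subsection{Outline of paper}

Section~\ref{s:prelim} collects facts about tree models and divergences. Section~\ref{s:alg} gives the algorithm and the results, and Section~\ref{s:example} an example. Section~\ref{s:outline} reduces the upper bound to three propositions. Two are proved in Section~\ref{s:main}, along with the theorems. The third, which describes the learned forest, is proved in Section~\ref{s:forest}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Fix $P\in\PP$, Markov on a tree $\T$, and parameters $\eps,\tau>0$ with $\eps^2\le\tau$. They will measure sampling error and additive error. Put $\lambda=\eps^2/\tau\in(0,1]$. We write $s\lesssim t$ if $s\le Ct$ for an absolute constant $C$. The conditional law of $X_A$ given $X_W$ is $P_{A|W}$, and $\E$ is expectation under $P$. The path from $u$ to $v$ in $\T$, endpoints included, is $\pth_\T(u,v)$. A pair of nodes \emph{covers} the nodes and edges on its path in $\T$. Every node counts as its own ancestor and descendant.

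Let $\xi_v=(1+X_v)/2$, $c_{uv}=\mathrm{Cov}(\xi_u,\xi_v)$, $\sigma_v^2=c_{vv}$ and $\rho_{uv}=|c_{uv}|/(\sigma_u\sigma_v)$. Define
\[
d(u,v)=-\log\rho_{uv},\qquad
r(u,v)=\frac{\tau}{|c_{uv}|}+\frac{\eps^2}{\rho_{uv}^2},\qquad
D(u,v)=\min_{a=\pm1}P(X_u\ne aX_v),
\]
with $d=r=\infty$ if $c_{uv}=0$. Note that $D$ is a pseudometric. The quantity $r(u,v)$ will be the precision with which the endpoints of an edge $(u,v)$ can be located in the distance $d$. Hats denote the same quantities computed from the input distribution $\Ph$.

\subsection{Tree models}

For a nonconstant spin let $h_v=\frac12\log(P_v(+)/P_v(-))$, so that $P_v(a)=\sigma_ve^{ah_v}$. Since $P_{uv}(a,b)=P_u(a)P_v(b)+ab\,c_{uv}$, for $c_{uv}\ge0$ we have
\begin{equation}\label{e:table}
P_{uv}(a,b)=P_u(a)P_v(b)\big(1+ab\,e^{-d(u,v)-ah_u-bh_v}\big).
\end{equation}
The right side is nonnegative for all $a,b$ exactly when $d(u,v)\ge|h_u-h_v|$. Let $\omega(u,v)=|c_{uv}|/\sigma_u^2$. This equals $|P(X_v=+\mid X_u=+)-P(X_v=+\mid X_u=-)|$, so $\omega\le1$.

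\begin{lemma}\label{l:tree}
Let $u,v$ be nonconstant. In (a), (b) and (d) suppose also that $c_{uv}\neq0$, and let $m\in\pth_\T(u,v)$.
\begin{enumerate}
\item[(a)] $c_{uv}=c_{um}c_{mv}/\sigma_m^2$. Hence $d$ is additive along paths and satisfies the triangle inequality. Also $\sigma_v\le e^{d(u,v)}\sigma_u$, and $r(u',v)\le e^{2d(u,u')}r(u,v)$ for every $u'$.
\item[(b)] $\tau/\sigma_m^2\le r(u,m)\le\omega(m,v)\,r(u,v)$. If $d(u,v)\le1$, then $r(u,v)\lesssim\tau/\sigma_u^2$.
\item[(c)] If $d(u,v)\le1$, then $P(X_u\ne\mathrm{sign}(c_{uv})X_v)\lesssim\sigma_u^2d(u,v)$. If $D(u,v)/\sigma_u^2$ is below a small absolute constant, then $d(u,v)\lesssim D(u,v)/\sigma_u^2$, and any nodes $m_0,\dots,m_j$ in order along $\pth_\T(u,v)$ satisfy $\sum_iD(m_{i-1},m_i)\le1.1\,D(u,v)$.
\item[(d)] If $f_1,\dots,f_j$ are distinct edges of $\pth_\T(u,v)$ with $d(f_i)\ge1/2$, then $\sum_ir(f_i)\lesssim r(u,v)$.
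\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity holds because $\E[\xi_v\mid X_m]$ is affine in $\xi_m$ with slope $c_{mv}/\sigma_m^2$. The inequality $\omega(u,v)\le1$ says that $\rho_{uv}\sigma_v\le\sigma_u$. The bound on $r$ follows from $|c_{uv}|=\sigma_u\sigma_ve^{-d(u,v)}$.

(b) Use $|c_{um}|\le\sigma_m^2$, $|c_{uv}|=\omega(m,v)|c_{um}|$ and $\rho_{mv}^2=\omega(m,v)\omega(v,m)\le\omega(m,v)$. If $d(u,v)\le1$, then $|c_{uv}|\ge e^{-2}\sigma_u^2$ and $\rho_{uv}\ge e^{-1}$.

(c) Flip a spin so that $c_{uv}\ge0$, and write $d=d(u,v)$. By \eqref{e:table}, $P(X_u=X_v)\ge2\sigma_u\sigma_v$, and
\[
P(X_u\ne X_v)=2\sigma_u\sigma_v\big(\cosh(h_u-h_v)-e^{-d}\big)\in2\sigma_u\sigma_v\,[1-e^{-d},\ \sinh d].
\]
This gives the first claim. Since $|\sigma_u^2-\sigma_v^2|\le D(u,v)$, it also gives $d\lesssim D(u,v)/\sigma_u^2$ when that ratio is small. In that case $D(m,m')=(1+O(d))\,2\sigma_u^2d(m,m')$ for all $m,m'$ on the path, and $d(\cdot,\cdot)$ is additive.

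(d) Write $f_i=(x_i,y_i)$, directed from $u$ to $v$. By (b), $r(f_i)\le\omega(x_i,u)\,\omega(y_i,v)\,r(u,v)$. For $m$ on the path,
\[
\frac{\omega(m,u)}{\omega(m,v)}=\frac{\sigma_u}{\sigma_v}\,e^{d(m,v)-d(m,u)}=e^{-2\psi(m)},
\]
where $\psi(m)-d(u,m)$ does not depend on $m$. As $\omega\le1$, we get $\omega(m,u)\le e^{-2\psi(m)}$ and $\omega(m,v)\le e^{2\psi(m)}$. Hence $\omega(x_i,u)\omega(y_i,v)\le e^{-2\,\mathrm{dist}(0,I_i)}$, where $I_i=[\psi(x_i),\psi(y_i)]$. These intervals have disjoint interiors and length at least $1/2$, so the sum over $i$ is bounded.
\end{proof}

\subsection{A divergence between Hellinger and total variation}

To treat sampling error and additive error together, define
\[
\phi(s,t)=\frac{(s-t)^2}{|s-t|+\lambda(s+t)},\qquad \Delta(\mu,\nu)=\sum_x\phi(\mu(x),\nu(x)),
\]
with $\phi(0,0)=0$. When $\lambda=1$, $\Delta$ is within constant factors of $H^2$. The next lemma is proved in Appendix~\ref{a:div}.

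\begin{lemma}\label{l:div}
The following hold, with constants independent of $\lambda$.
\begin{enumerate}
\item[(a)] $\Delta$ is symmetric and jointly convex, and satisfies data processing. Moreover $\Delta\le2\TV$ and $\TV\le\Delta+\sqrt{\lambda\Delta}$.
\item[(b)] $\phi(s,s')\lesssim\phi(s,t)+\phi(t,s')$, and hence $\Delta(\mu,\mu')\lesssim\Delta(\mu,\nu)+\Delta(\nu,\mu')$.
\item[(c)] $\phi(s,t)\lesssim\tau$ if and only if $|s-t|\lesssim\eps\sqrt t+\tau$.
\item[(d)] (Chain rule.) For laws $\mu,\nu$ of a finite sequence $(Z_1,Z_2,\dots)$,
\[
\Delta(\mu,\nu)\lesssim\sum_i\E_\mu\,\Delta\big(\mu_{Z_i|Z_{<i}},\nu_{Z_i|Z_{<i}}\big).
\]
\end{enumerate}
\end{lemma}

We write $s\approx t$ for the relation in (c). Up to constants it is symmetric and transitive. The next lemma bounds the cost of deleting an edge and the cost of conditioning on the wrong node.

\begin{lemma}\label{l:screen}
(a) $\Delta(P_{uv},P_u\otimes P_v)\le4\tau/r(u,v)$.

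(b) Let $A,W\subseteq V$ and $x\in W$. Suppose that every path in $\T$ from $W$ to $A$ visits $m$ and then $z$, where $c_{xm}c_{mz}\ne0$. Then
\[
\E\,\Delta(P_{A|W},P_{A|x})\le8\tau\,d(x,m)/r(m,z).
\]
\end{lemma}

\begin{proof}
Observe that $\tau/r(u,v)=c_{uv}^2/(|c_{uv}|+\lambda\sigma_u^2\sigma_v^2)$. Part (a) follows from $P_u(a)P_v(b)\ge\sigma_u^2\sigma_v^2$.

In (b), $X_W,X_m,X_z,X_A$ is a Markov chain. Let $\mu_\pm$ be the law of $X_z$ given $X_m=\pm1$. By data processing, and by convexity in each argument in turn,
\[
\E\Delta(P_{A|W},P_{A|x})\le\E\Delta(P_{z|W},P_{z|x})\le\E\Delta(P_{z|m},P_{z|x})\le2\,\E[\mathrm{Var}(\xi_m\mid X_x)]\,\Delta(\mu_+,\mu_-).
\]
The expected variance is $\sigma_m^2(1-\rho_{xm}^2)\le2\sigma_m^2d(x,m)$. For each $b$ we have $|\mu_+(b)-\mu_-(b)|=\omega(m,z)$ and $\mu_+(b)+\mu_-(b)\ge\sigma_z^2$. Hence $\sigma_m^2\Delta(\mu_+,\mu_-)\le2\tau/r(m,z)$.
\end{proof}

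\section{Learning trees to make predictions}\label{s:alg}

\subsection{Accurate inputs}

\begin{definition}
A distribution $\Ph$ is \emph{$(\eps,\tau)$-accurate} for $P$ if
\[
|\E_{\Ph}f-\E f|\le\eps\sqrt{\E f^2}+\tau
\]
for every polynomial $f$ of degree at most two, in at most three spins, with $|f|\le1$. It is \emph{$(\eps,\tau)$-close} to $P$ if $|\Ph_A(x)-P_A(x)|\le(\eps\sqrt{P_A(x)}+\tau)/8$ for all $|A|\le3$ and all $x$.
\end{definition}

Closeness implies accuracy, by Cauchy--Schwarz. The bound $\LL^{(2)}(P,\Ph)\le\tau/5$ also implies accuracy, for any $\eps$. Indeed, $f$ has at most six nonconstant monomials, and the squares of their coefficients sum to at most one.

\subsection{The algorithm}

The input consists of $\eps$, $\tau$ and the pairwise marginals of $\Ph$. The algorithm uses three absolute constants, chosen in this order: $R$ is large, $M$ is large in terms of $R$, and $\kappa>0$ is small in terms of both. Put $L=R\tau$.

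\paragraph{Step 1: cells.} Call $v$ \emph{active} if $\hat\sigma_v^2\ge\tau/\kappa$. Call a pair of active nodes \emph{short} if $\widehat D(u,v)\le L$. The connected components of the graph of short pairs on the active nodes are the \emph{cells}.

\paragraph{Step 2: a tree on each cell.} In a cell $K$, call a pair \emph{wide} if $\widehat D(u,v)\le10L$. Fix a base node in $K$. The \emph{level} of a node is its distance from the base in the graph of wide pairs. Two nodes of level $i$ are in the same \emph{cluster} if a path of wide pairs joins them through nodes of level at least $i$. For $i\ge1$, the level-$(i-1)$ neighbors of a level-$i$ cluster lie in a single cluster, called its parent. Choose a representative in each cluster. Join each node other than the base to the representative of the parent of its cluster. This gives a spanning tree $\Gamma_K$ of $K$.

\paragraph{Step 3: links.} Call a pair \emph{eligible} if $\hat r(u,v)\le\kappa$; both its nodes are then active. Start from the union of the trees $\Gamma_K$, and examine the eligible pairs in increasing order of $\hat d$. Add each pair whose nodes are not yet connected, and call the added pairs \emph{links}. At the end, \emph{retain} only the links with $\hat r\le\kappa^2$. Let $\F$ be the resulting forest on $V$.

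\paragraph{Step 4: parameters.} The output $Q$ is a product over the components of $\F$. An isolated node $v$ gets the marginal $\Ph_v$. In any other component $G$, choose a root and flip spins so that $\hat c\ge0$ on every edge; the flips are undone at the end. Introduce real unknowns $\Phi(v,a)=t_v+a\bar h_v$ for $v\in G$ and $a=\pm1$, and let $q_v(a)=e^{a\bar h_v}/(2\cosh\bar h_v)$. For all $v\in G$, all strict ancestors $u$ of $v$, and all $a,b=\pm1$, require
\begin{align}
\Phi(v,a)&\ge\Phi(u,a),\label{e:L1}\\
|q_v(a)-\Ph_v(a)|&\le M\Big(\eps\sqrt{\Ph_v(a)}+\tau\Big),\label{e:L2}\\
\Big|\Ph_u(a)\Ph_v(b)\big(1+ab\,e^{\Phi(u,-a)-\Phi(v,b)}\big)-\Ph_{uv}(a,b)\Big|&\le M\Big(\eps\sqrt{\Ph_{uv}(a,b)}+\tau\Big).\label{e:L3}
\end{align}
Each constraint confines a difference of two values of $\Phi$ to an interval, so the Bellman--Ford algorithm solves the system. If it is infeasible, return the uniform distribution.

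Constraint \eqref{e:L1} says that $t_v-t_u\ge|\bar h_v-\bar h_u|$. By \eqref{e:table}, a solution therefore defines a model on the tree $G$ with marginals $q_v$ and edge lengths $t_v-t_u$. This is $Q_G$. By additivity of lengths, whenever $u$ is an ancestor of $v$,
\begin{equation}\label{e:Quv}
Q_{uv}(a,b)=q_u(a)q_v(b)\big(1+ab\,e^{\Phi(u,-a)-\Phi(v,b)}\big).
\end{equation}
The four steps take $O(p^3)$ arithmetic operations, counting logarithms and square roots as operations.

\subsection{Main result}

\begin{theorem}[Learning from an accurate input]\label{t:det}
If $\Ph$ is $(\eps,\tau)$-accurate for $P\in\PP$, then the output satisfies $\Delta(P_S,Q_S)\lesssim|S|\tau$ for all $S\subseteq V$. Consequently
\[
\LL^{(k)}(P,Q)\lesssim\sqrt k\,\eps+k\tau\qquad\text{for all }k .
\]
\end{theorem}

Take $\eps=\tau=5\gamma\le1$. The theorem then says that pairwise marginals known to within $\gamma$ yield a tree model with $\LL^{(k)}\lesssim k\gamma$. This extends the guarantee of Chow-Liu++ to external fields, with the optimal dependence on $k$.

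\begin{theorem}[Misspecified models]\label{t:robust}
There is an algorithm that takes $\delta$ and $n$ i.i.d.\ samples from an arbitrary distribution $P^\circ$ on $\{-1,+1\}^V$, uses $O(np^3)$ operations, and returns $Q\in\PP$ with the following property. With probability at least $1-\delta$, for all $P\in\PP$ and all $k$,
\[
\LL^{(k)}(P,Q)\lesssim\sqrt{\frac{k\log(p/\delta)}n}+k\,\LL^{(3)}(P,P^\circ).
\]
If an adversary replaces a fraction $\gamma$ of the samples, the right side increases by $k\gamma$.
\end{theorem}

The factor $k$ in front of $\LL^{(3)}$ is necessary. In example \eqref{e:tight} both models are within $3\gamma$ of $P^\circ=P$ in $\LL^{(3)}$, and $Q$ must approximate both.

\begin{corollary}[Minimax risk]\label{c:risk}
For all $2\le k\le p$ and $n\ge1$, the minimax value of the expected loss $\LL^{(k)}$ over $\PP$ is within absolute constant factors of $\min\{1,\sqrt{k\log p/n}\}$. One polynomial-time estimator attains this for all $k$.
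\end{corollary}

\section{Illustrative example}\label{s:example}

We explain why Step 4 does not simply match marginals on edges. Take a zero-field path $m_0,\dots,m_N$ with edge lengths $d=1/N$, and attach a leaf $v_i$ to each $m_i$ at distance $\tau$. The spins at $v_i$ and $m_i$ disagree with probability at most $\tau/2$. An input of accuracy $\tau$ need not distinguish them, so a learned tree may contain the path $v_0,\dots,v_N$.

If the edges of this path are given their exact marginals, the correlation between its ends is $e^{-1-2N\tau}$, while the true value is $e^{-1-2\tau}$. For $N$ of order $1/\tau$ the error is constant. A similar accumulation lies behind the failure of Chow--Liu shown in \cite{BBK}.

The same path nevertheless carries a good model: give the edge $(v_{i-1},v_i)$ the law of $(X_{m_{i-1}},X_{m_i})$. We call $m_i$ a \emph{surrogate} for $v_i$. The algorithm cannot identify the surrogates, and it does not need to. Their existence makes the system in Step 4 feasible, and every solution is accurate.

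\section{Outline of proof}\label{s:outline}

Assume that $\Ph$ is $(\eps,\tau)$-accurate for $P$. Call an edge of $\F$ \emph{long} if its true length $d$ exceeds $1$. The components of $\F$ after deleting the long edges are the \emph{blocks}. These notions are used only in the analysis. The first proposition describes how $\F$ can differ from $\T$. Its implied constants depend on $R$, but not on $M$ or $\kappa$.

\begin{proposition}[Structure of the forest]\label{p:forest}
Every edge of $\T$ with $r\le\kappa^4$ has both ends in the same component of $\F$. Moreover, each component $G$ with at least two nodes has the following properties.
\begin{enumerate}
\item[(i)] Each node has $\tau/\sigma_v^2\le2\kappa$. On each edge, $c$ and $\hat c$ are nonzero and have the same sign.
\item[(ii)] To each long edge $g=(x,y)$ corresponds an edge $(x',y')$ of $\T$, its \emph{core}, with
\[
d(x,x')+d(y,y')\lesssim r(x',y')\le2\kappa^2,\qquad d(x',y')\ge1/2 .
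\]
Deleting the core from $\T$ separates the two components of $G-g$, with $x'$ on the side of $x$.
\item[(iii)] If $v,w$ lie in one block and $u\in\pth_\F(v,w)$, then $d(u,m)\lesssim\tau/\sigma_u^2$ for some $m\in\pth_\T(v,w)$.
\end{enumerate}
\end{proposition}

Property (iii) says that, inside a block, paths of $\F$ never stray from paths of $\T$, however many edges they have. It supplies the surrogates. The errors made at long edges are summed using Lemma~\ref{l:tree}(d).

As in \cite{BK}, we split the loss into a parameter part and a graph part. Let $G$ be a component with at least two nodes and root $o$. Call $U\subseteq G$ \emph{closed} if it contains $o$ and is closed under lowest common ancestors in $G$. For $v\in U\setminus\{o\}$, let $\pa(v)$ be the nearest strict ancestor of $v$ in $U$. Set
\[
P^U=P_o\prod_{v\in U\setminus\{o\}}P_{v|\pa(v)} .
\]

\begin{proposition}[Loss due to parameter estimation]\label{p:param}
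The system \eqref{e:L1}--\eqref{e:L3} is feasible. Every solution satisfies $\Delta(P_{uv},Q_{uv})\lesssim\tau$ whenever $u$ is an ancestor of $v$ in $G$.
\end{proposition}

\begin{proposition}[Loss due to graph estimation]\label{p:graph}
Every nonempty $S\subseteq G$ is contained in a closed set $U$ with $|U|\le12|S|$ and $\Delta(P_U,P^U)\lesssim|S|\tau$.
\end{proposition}

\section{Proof of main result}\label{s:main}

\subsection{Loss due to parameter estimation (proof of Proposition~\ref{p:param})}

\emph{Solutions are accurate.} Suppose that \eqref{e:L1} and \eqref{e:L2} hold. Nodes of $G$ are active, so $\Ph_v(a)\ge\tau/\kappa$. Since $\kappa$ is small in terms of $M$, we get $q_v(a)/\Ph_v(a)\in[1/2,2]$.

Let $\widetilde Q$ be the first term inside the absolute value in \eqref{e:L3}. By \eqref{e:Quv}, and since $Q_{uv}(a,b)\le\min\{q_u(a),q_v(b)\}$,
\begin{equation}\label{e:ratio}
|\widetilde Q-Q_{uv}(a,b)|\lesssim Q_{uv}(a,b)\Big(\frac{|\Ph_u(a)-q_u(a)|}{q_u(a)}+\frac{|\Ph_v(b)-q_v(b)|}{q_v(b)}\Big)\lesssim M'\Big(\eps\sqrt{Q_{uv}(a,b)}+\tau\Big).
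\end{equation}
Here $M'$ is any constant with which \eqref{e:L2} holds in place of $M$. For a solution of the full system we thus have $Q_{uv}(a,b)\approx\widetilde Q\approx\Ph_{uv}(a,b)\approx P_{uv}(a,b)$. The case $u=v$ follows from \eqref{e:L2}. This proves the second assertion.

\emph{Feasibility.} In the rest of this proof, implied constants depend only on $R$. By Proposition~\ref{p:forest}(i), the flips of Step 4 make $c$ positive on the edges of $G$. Signs multiply along paths of $\T$. We may therefore flip spins outside $G$ so that all nodes at finite distance from $G$ are pairwise positively correlated.

Let $B$ be a block, let $o_B$ be its top node in $G$, and root $\T$ at $o_B$. For $v\in B$, define the surrogate $s(v)$ as the lowest common ancestor in $\T$ of all $\F$-descendants of $v$ in $B$.

If $w\in B$ is an $\F$-descendant of $v$, then $v\in\pth_\F(o_B,w)$. The lowest common ancestor of $v$ and $w$ in $\T$ is the projection of $v$ onto $\pth_\T(o_B,w)$, and $s(v)$ is the highest of these projections. Proposition~\ref{p:forest}(iii) and Lemma~\ref{l:tree}(c) give
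\begin{equation}\label{e:sur}
d(v,s(v))\lesssim\tau/\sigma_v^2\le2\kappa,\qquad P(X_v\ne X_{s(v)})\lesssim\tau .
\end{equation}
By construction, $s$ is monotone: if $u$ is an $\F$-ancestor of $v$ in the same block, then $s(u)$ is a $\T$-ancestor of $s(v)$.

Set $\bar h_v=h_{s(v)}$ and $t_o=0$, and put $t_v-t_u=d(s(u),s(v))$ for each edge of $G$ with parent $u$ and child $v$. Then \eqref{e:L1} holds by \eqref{e:table}. By \eqref{e:sur}, \eqref{e:L2} holds with a constant $M'$ that depends only on $R$. Let $Q^*$ be the resulting model.

Let $u$ be a strict ancestor of $v$. Let $(x_i,y_i)$, $i=1,\dots,j$, be the long edges from $u$ down to $v$, with cores $f_i=(x_i',y_i')$. By monotonicity, lengths telescope inside each block. So $t_v-t_u$ is the sum of the distances between consecutive terms of
\[
s(u),\ s(x_1),\ s(y_1),\ \dots,\ s(x_j),\ s(y_j),\ s(v).
\]
Each $f_i$ separates $u$ from $v$. Also $f_{i+1}$ lies on $\pth_\T(x_{i+1},y_{i+1})$, which is on the $y_i'$ side of $f_i$. Hence $\pth_\T(u,v)$ traverses the distinct edges $f_1,\dots,f_j$ in order, and $d(u,v)$ is the corresponding sum for $u,x_1',y_1',\dots,x_j',y_j',v$.

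By \eqref{e:sur}, Proposition~\ref{p:forest}(ii) and Lemma~\ref{l:tree}(a),(b), both $d(s(x_i),x_i')$ and $d(s(y_i),y_i')$ are $\lesssim r(f_i)$. The triangle inequality and Lemma~\ref{l:tree}(d) now give
\[
0\le\ell:=t_v-t_u-d(s(u),s(v))\lesssim\frac\tau{\sigma_u^2}+\frac\tau{\sigma_v^2}+\sum_ir(f_i)\lesssim r(u,v)\lesssim r(s(u),s(v)).
\]
Let $\mu$ be the law of $(X_{s(u)},X_{s(v)})$. The table $Q^*_{uv}$ has the same marginals as $\mu$, and its covariance is that of $\mu$ times $e^{-\ell}$. It is therefore the mixture of $\mu$ with the product of its marginals, with weight $1-e^{-\ell}\le\ell$ on the product. Convexity and Lemma~\ref{l:screen}(a) give
\[
\Delta(Q^*_{uv},\mu)\le4\ell\tau/r(s(u),s(v))\lesssim\tau .
\]
Also $\TV(\mu,P_{uv})\lesssim\tau$ by \eqref{e:sur}. Hence $Q^*_{uv}(a,b)\approx\Ph_{uv}(a,b)$. By \eqref{e:ratio}, constraint \eqref{e:L3} holds once $M$ is large in terms of $R$. \qed

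\subsection{Loss due to graph estimation (proof of Proposition~\ref{p:graph})}

Close $S\cup\{o\}$ under lowest common ancestors, obtaining at most $4|S|$ nodes. Call a block \emph{marked} if it contains one of them. For each marked block, add its top node $y$. If $y\ne o$, add also the nearest strict ancestor $x$ of $y$ that lies in a marked block.

We have only added ancestors of existing nodes, so the resulting set $U$ is closed. It meets only marked blocks, and $|U|\le12|S|$. For each pair $x,y$ above, $x=\pa(y)$, and the first and last edges of $\pth_\F(x,y)$ are long.

Order the marked blocks so that ancestors come first. Define a law $P'$ on $U$ block by block. In the first block $B$, draw $X_{U\cap B}$ from $P$. In each later block $B$, with $x,y$ as above, draw $X_y$ from $P_{y|x}$ and then the rest of $U\cap B$ from $P_{U\cap B|y}$. By induction, $P'$ and $P$ have the same marginal on each $U\cap B$.

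\emph{Between blocks.} Fix a marked block $B$ other than the first. Let $A=U\cap B$, and let $W$ be the part of $U$ in earlier blocks. The corresponding term in the chain rule for $\Delta(P_U,P')$ is
\[
\E\Delta(P_{A|W},P_{y|x}P_{A|y})\lesssim\E\Delta(P_{A|W},P_{A|x})+\E\Delta(P_{A|x},P_{y|x}P_{A|y}).
\]
Let $(x,y_1)$ be the first edge of $\pth_\F(x,y)$, with core $(x',y_1')$. Since $U$ is closed, every node of $U$ below this edge is a descendant of $y$. So the edge separates $W$ from $A$ in $G$, and its core separates them in $\T$. Lemma~\ref{l:screen}(b) bounds the first term on the right by $8\tau d(x,x')/r(x',y_1')\lesssim\tau$.

Both arguments of the second term define joint laws of $(X_x,X_A)$ with marginal $P_A$. That term therefore equals $\E\Delta(P_{x|A},P_{x|y})$. The same lemma, applied to the core of the last edge of $\pth_\F(x,y)$, bounds it by $O(\tau)$. Summing over blocks gives $\Delta(P_U,P')\lesssim|U|\tau$.

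\emph{Within blocks.} Apply the chain rule to $\Delta(P',P^U)$ one node at a time, going through the blocks in order and taking ancestors first in each block. At the top of a block the two conditional laws coincide. Any other node $v\in U\cap B$ contributes $\E\Delta(P_{v|W},P_{v|u})$, where $u=\pa(v)$ and $W\ni u$ is the set of earlier nodes of $U\cap B$.

Since $U$ is closed, $u\in\pth_\F(w,v)$ for every $w\in W$. By Proposition~\ref{p:forest}(iii), the projection of $u$ onto $\pth_\T(w,v)$ is within distance $O(\tau/\sigma_u^2)$ of $u$. All these projections lie on $\pth_\T(u,v)$. Let $m$ be the one closest to $v$ along that path. Then every path in $\T$ from $W$ to $v$ visits $m$. Lemma~\ref{l:screen}(b) with $z=v$ gives
\[
\E\Delta(P_{v|W},P_{v|u})\le8\tau\,d(u,m)/r(m,v)\le8\sigma_m^2d(u,m)\lesssim\tau .
\]
Thus $\Delta(P',P^U)\lesssim|U|\tau$, and Lemma~\ref{l:div}(b) completes the proof. \qed

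\subsection{Combining the losses (proofs of Theorem~\ref{t:det} and Corollary~\ref{c:local})}

Suppose first that $S$ lies in one component $G$ of $\F$. If $G$ is a single node, the claim follows from accuracy. Otherwise take $U$ from Proposition~\ref{p:graph}. Since $U$ is closed, $Q_U=Q_o\prod_vQ_{v|\pa(v)}$. The single-node marginals of $P^U$ are those of $P$. For $u=\pa(v)$, Proposition~\ref{p:param} gives
\[
\E\Delta(P_{v|u},Q_{v|u})=\Delta(P_{uv},P_uQ_{v|u})\lesssim\Delta(P_{uv},Q_{uv})+\Delta(Q_u,P_u)\lesssim\tau .
\]
By the chain rule, $\Delta(P^U,Q_U)\lesssim|U|\tau$. Hence $\Delta(P_S,Q_S)\lesssim|S|\tau$.

For general $S$, delete from $\T$ the edges with $r>\kappa^4$, and call the components \emph{pieces}. Let $P^\times$ be the product of the marginals of $P$ on the pieces. Root $\T$, and reveal the pieces that meet $S$ from the top down. The deleted edge $(a,b)$ above a piece separates it from all earlier pieces. By data processing, its term in the chain rule is at most $\Delta(P_{ab},P_a\otimes P_b)\le4\tau/\kappa^4$. Therefore $\Delta(P_S,P_S^\times)\lesssim|S|\tau$ for every $S$.

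By Proposition~\ref{p:forest}, each piece lies in one component of $\F$. So both $P^\times$ and $Q$ are products over the components $G$, and
\[
\Delta(P_S^\times,Q_S)\lesssim\sum_G\Delta(P^\times_{S\cap G},Q_{S\cap G})\lesssim\sum_G\big[\Delta(P^\times_{S\cap G},P_{S\cap G})+\Delta(P_{S\cap G},Q_{S\cap G})\big]\lesssim|S|\tau .
\]
Thus $\Delta(P_S,Q_S)\lesssim|S|\tau$. The bound on $\LL^{(k)}$ follows from Lemma~\ref{l:div}(a), since $\lambda\tau=\eps^2$. This proves Theorem~\ref{t:det}.

For Corollary~\ref{c:local}, run the algorithm on $\Ph=P'$. If $\LL^{(2)}(P,P')\le\gamma$ with $0<\gamma\le1/5$, this input is $(5\gamma,5\gamma)$-accurate for both $P$ and $P'$. The output is then within $O(k\gamma)$ of both in $\LL^{(k)}$. Larger $\gamma$ is trivial. If instead $H(P_A,P'_A)\le\gamma$ for all $|A|\le3$, the input is $(C\gamma,C^2\gamma^2)$-close to both models, and we argue in the same way with $\lambda=1$. \qed

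\subsection{Sufficient samples (upper bounds in Theorems~\ref{t:intro} and~\ref{t:robust} and Corollary~\ref{c:risk})}

Let $\Ph$ be the empirical distribution of $n$ samples from $P^\circ$. Put $\ell=\log(16p^3/\delta)$ and $\eps^2=128\ell/n$. By Bernstein's inequality and a union bound, with probability at least $1-\delta$,
\[
|\Ph_A(x)-P^\circ_A(x)|\le\sqrt{2P_A^\circ(x)\ell/n}+\ell/n\qquad\text{for all }|A|\le3\text{ and all }x .
\]
On this event, $\Ph$ is $(\eps,\ \eps^2+16\LL^{(3)}(P,P^\circ))$-close to every $P\in\PP$. Replacing a fraction $\gamma$ of the samples adds at most $8\gamma$ to the second parameter.

If $P^\circ=P$, apply Theorem~\ref{t:det} with $\tau=\eps^2$. Either $k\eps^2\le\sqrt k\,\eps$ or the desired bound is trivial. This gives the upper bound in Theorem~\ref{t:intro}.

When the misspecification is unknown, run the algorithm with $\tau_j=2^j\eps^2$ for $j=0,1,\dots$, obtaining models $Q_j$. Return the first $Q_j$ to which $\Ph$ is $(C_1\eps,C_1^2\tau_j)$-close, where $C_1$ is a large absolute constant. The test always passes once $\tau_j\ge8$, so there are $O(\log n)$ runs.

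Suppose that $\Ph$ is $(\eps,\tau)$-close to some $P\in\PP$, with $\tau\ge\eps^2$. By Theorem~\ref{t:det} for $|S|\le3$ and Lemma~\ref{l:div}(b),(c), the test passes whenever $\tau_j\ge\tau$. So the returned index has $\tau_j\le2\tau$. Then $\Ph$ is $(C_1\eps,2C_1^2\tau)$-accurate for both $P$ and $Q_j$. Theorem~\ref{t:det} with these parameters provides one model that approximates both, and hence
\begin{equation}\label{e:adapt}
\LL^{(k)}(P,Q_j)\lesssim\sqrt k\,\eps+k\tau .
\end{equation}
This proves Theorem~\ref{t:robust}.

For Corollary~\ref{c:risk}, use this estimator with $\delta=1/p$. Let $Y=\max_{|A|\le3,\,x}|\Ph_A(x)-P_A(x)|$. Inequality \eqref{e:adapt} always holds with $\tau=\eps^2+8Y$, and it holds with $\tau=\eps^2$ outside an event $\mathcal B$ of probability at most $1/p$. Hoeffding's inequality gives $\Pr(Y>s)\le16p^3e^{-2ns^2}$, so $\E[Y\mathbf 1_{\mathcal B}]\lesssim p^{-1}\sqrt{\log p/n}$. Since $k\le p$, the upper bound on the risk follows. \qed

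\subsection{Necessary samples (lower bounds in Theorem~\ref{t:intro} and Corollary~\ref{c:risk})}

Let $m=\lfloor k/2\rfloor$, $N=p-m$ and $\theta^2=\min\{1/4,\ \log p/(16n)\}$. For an injection $\pi:\{1,\dots,m\}\to\{m+1,\dots,p\}$, let
\[
P_\pi(x)=2^{-p}\prod_{i\le m}(1+\theta x_ix_{\pi(i)}).
\]
This is a zero-field model in $\PP$. Its Kullback--Leibler divergence from the uniform law is at most $m\theta^2$.

There are at least $(N/e)^m$ injections. At most $2^mN^{m/2}$ of them differ from a given one in fewer than $m/2$ places. For $p$ above an absolute constant, greedy selection therefore gives at least $p^{m/4}$ injections that differ pairwise in at least $m/2$ places. By Fano's inequality, any method for identifying $\pi$ in this family errs with probability at least
\[
1-\frac{nm\theta^2+\log2}{(m/4)\log p}\ge\frac12 .
\]

Take two members $\pi,\pi'$ of the family. On $\{i:\pi(i)\ne\pi'(i)\}$, join $i$ to $j$ if $\pi'(i)=\pi(j)$. This graph has maximum degree two, so it has an independent set $I$ with $|I|\ge m/6$. The set $I\cup\pi(I)$ has at most $k$ nodes, and its spins are uniform under $P_{\pi'}$. Under $P_\pi$, the products $X_iX_{\pi(i)}$ for $i\in I$ are independent with mean $\theta$. The standard bound $\TV\big(\mathrm{Bin}(j,\frac12),\mathrm{Bin}(j,\frac{1+\theta}2)\big)\gtrsim\min\{1,\theta\sqrt j\}$ gives
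\[
\LL^{(k)}(P_\pi,P_{\pi'})\gtrsim\min\{1,\sqrt{k\log p/n}\}.
\]
An estimate with loss below half this separation would identify $\pi$.

For bounded $p$, compare the uniform law with a model having a single edge of correlation $1/(4\sqrt n)$. Their $\LL^{(2)}$ distance is $1/(8\sqrt n)$. By Pinsker's inequality, every test between them errs with probability at least $1/4$. \qed

\section{Control of errors in the learned forest}\label{s:forest}

We now prove Proposition~\ref{p:forest}. Implied constants in Section~\ref{s:est} depend on none of $R,M,\kappa$. In the later subsections they may depend on $R$.

\subsection{Estimates of distances}\label{s:est}

\begin{lemma}\label{l:crude}
If $r_0=\min\{r(u,v),\hat r(u,v)\}$ is below a small absolute constant, then $\hat c_{uv}/c_{uv}$, $\hat\sigma_u^2/\sigma_u^2$ and $\hat\sigma_v^2/\sigma_v^2$ are $1+O(\sqrt{r_0})$. In particular, $\hat r/r\in[1/2,2]$ and $|\hat d-d|\lesssim\sqrt{r_0}$ on this pair.
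\end{lemma}

\begin{proof}
We use only that $\Ph\approx P$ on the entries of one- and two-node marginals. This relation is symmetric, so we may assume $r_0=r(u,v)$. Let $a,b$ be the less likely values of $X_u,X_v$ under $P$. Then $P_u(a)\le2\sigma_u^2$, $P_v(b)\le2\sigma_v^2$ and $P_{uv}(a,b)\le|c_{uv}|+4\sigma_u^2\sigma_v^2$. From $c_{uv}=ab\,(P_{uv}(a,b)-P_u(a)P_v(b))$ we obtain
\[
|\hat c_{uv}-c_{uv}|\lesssim\eps\sqrt{|c_{uv}|}+\eps\sigma_u\sigma_v+\tau\lesssim|c_{uv}|\sqrt{r_0}.
\]
Similarly $|\hat\sigma_u^2-\sigma_u^2|\lesssim\eps\sigma_u+\tau\lesssim\sigma_u^2\sqrt{r_0}$, and likewise for $v$.
\end{proof}

Taking $u=v$ shows that active nodes have $\sigma_v^2\ge\tau/(2\kappa)$, and that nodes with $\sigma_v^2\ge2\tau/\kappa$ are active. Differences of distances are estimated more precisely than the distances themselves, and the next lemma exploits this.

\begin{lemma}[Exchange]\label{l:exchange}
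Let $(x,y)$ be eligible, and let $(x',y')$ be an edge of $\pth_\T(x,y)$, directed from $x$ to $y$. If $\hat d(x,y)\le\hat d(x',y')$, then $d(x,x')+d(y,y')\lesssim r(x',y')$.
\end{lemma}

\begin{proof}
All pairs of nodes on the path have $r\le r(x,y)\le2\kappa$. Lemma~\ref{l:crude} therefore gives $d(x,x')+d(y,y')\lesssim\sqrt\kappa$, which is at most one. Put $\ell=d(x,x')$ and $r=r(x',y)$. We claim that
\begin{equation}\label{e:fine}
|\hat d(x,y)-\hat d(x',y)-\ell|\lesssim\sqrt{\ell r}+r .
\end{equation}
Flip spins so that $c_{xx'}$ and $c:=c_{x'y}$ are positive, and write $\sigma=\sigma_{x'}$. Let $Z=\xi_x-\xi_{x'}$, and let $Y$ be the indicator of the less likely value of $X_y$. By Lemma~\ref{l:tree}(c), $|\E Z|\le\E Z^2\lesssim\sigma^2\ell$. Given $X_{x'}$, the variables $Z$ and $Y$ are independent, and $\E[Y\mid X_{x'}]\le2\sigma_y^2+c/\sigma^2$. So $\E Z^2Y\lesssim\ell(\sigma^2\sigma_y^2+c)$.

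Now $c_{xy}-c_{x'y}=\pm(\E ZY-\E Z\,\E Y)$. Accuracy for $ZY$, $Z$ and $Y$ gives
\[
|(\hat c_{xy}-c_{xy})-(\hat c_{x'y}-c_{x'y})|\lesssim\eps\sqrt\ell\,(\sigma\sigma_y+\sqrt c)+\tau\lesssim c\,(\sqrt{\ell r}+r).
\]
In the same way, the identity $\sigma_x^2-\sigma_{x'}^2=\E Z\,(1-\E\xi_x-\E\xi_{x'})$ gives
\[
|(\hat\sigma_x^2-\sigma_x^2)-(\hat\sigma_{x'}^2-\sigma_{x'}^2)|\lesssim\eps\sigma\sqrt\ell+\tau\lesssim\sigma^2(\sqrt{\ell r}+r).
\]
The ratios $c_{xy}/c$ and $\sigma_x^2/\sigma^2$ are $1+O(\ell)$, and each of the four estimates has relative error $O(\sqrt r)$. Hence $\hat c_{xy}/c_{xy}$ and $\hat c_{x'y}/c_{x'y}$ differ by $O(\sqrt{\ell r}+r)$. So do $\hat\sigma_x^2/\sigma_x^2$ and $\hat\sigma_{x'}^2/\sigma_{x'}^2$. Taking logarithms proves \eqref{e:fine}, since $\hat\sigma_y$ cancels.

Apply the same bound to the triple $(y,y',x')$, and note that $r(x',y)\lesssim r':=r(x',y')$. With $\ell'=d(x,x')+d(y,y')$ we find
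\[
0\ge\hat d(x,y)-\hat d(x',y')\ge\ell'-C(\sqrt{\ell'r'}+r').
\]
It follows that $\ell'\lesssim r'$.
\end{proof}

Accuracy and $\eps^2\le\tau$ give $0.99D-26\tau\le\widehat D\le1.01D+26\tau$. Take $R\ge1000$. For active nodes, $D\le0.9L$ then implies that the pair is short, and a short pair has $D\le1.1L$. Within a cell, $D\le9L$ implies that the pair is wide, and a wide pair has $D\le11L$.

\begin{lemma}\label{l:near}
In Lemma~\ref{l:exchange}, suppose also that $d(x',y')\le1$ and $r(x',y')\le2\kappa^2$. Then every $m\in\pth_\T(x,x')$ lies in the cell of $x$ and has $D(m,x)\le L/2$. The same holds for $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tree}(b), $d(x,m)\lesssim r(x',y')\lesssim\tau/\sigma_{x'}^2$. Lemma~\ref{l:tree}(a),(c) then give $D(x,m)\lesssim\tau$, which is at most $L/2$ for large $R$. Also $\sigma_m^2\gtrsim\sigma_{x'}^2\ge\tau/(2\kappa^2)$, so $m$ is active.
\end{proof}

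\subsection{Cells}

Since $\kappa$ is small in terms of $R$, the second part of Lemma~\ref{l:tree}(c) applies to any pair with an active node and $D\le300L$. Such a pair has $d\lesssim\kappa$.

\begin{lemma}\label{l:cover}
If a short pair covers an edge $(a,b)$ of $\T$ with active ends, then $a$ and $b$ are in the same cell.
\end{lemma}

\begin{proof}
Let the pair be $(z,z')$, with $z,a,b,z'$ in order. Then $D(z,a)+D(a,b)+D(b,z')\le1.21L$. If $D(a,b)\le0.9L$, then $(a,b)$ is short. Otherwise $D(z,a)$ and $D(b,z')$ are at most $0.31L$, so $a$ and $b$ are both in the cell of $z$.
\end{proof}

\begin{lemma}\label{l:cell}
Let $K$ be a cell. Every edge of $\Gamma_K$ has $D\le77L$. If $v,w\in K$ and $u\in\pth_{\Gamma_K}(v,w)$, then $D(u,m)\le233L$ for some $m\in\pth_\T(v,w)$.
\end{lemma}

\begin{proof}
Assume $|K|\ge2$, and let $\overline K$ be the smallest subtree of $\T$ containing $K$. Every edge of $\overline K$ is covered by a short pair in $K$. So each such edge has $D\le1.21L$, and for each $m\in\overline K$ we can choose $\tilde m\in K$ with $D(m,\tilde m)\le1.21L$. We take $\tilde m=m$ when $m\in K$.

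Suppose that $m$ lies on the $\T$-path between the ends of a walk of wide pairs in $K$. Then some step of the walk covers $m$. By Lemma~\ref{l:tree}(c), one end $z$ of that step has $D(z,m)\le6.05L$, and so $D(z,\tilde m)\le9L$. Thus the walk passes within one wide step of $\tilde m$.

Let $v\ne w$ lie in a cluster of level $i$, and let $m$ be the median in $\T$ of $v$, $w$ and the base. Apply the preceding observation to a walk from $v$ to $w$ through levels at least $i$. It shows that $\tilde m$ has level at least $i-1$. Apply it next to a shortest walk from the base to $v$. That walk has a node within one step of $\tilde m$. This node has level at least $i-2$, so it is within two steps of $v$. Hence $v$, and likewise $w$, is within three steps of $\tilde m$, and $D(v,w)\le66L$. Every node other than the base has a wide neighbor in its parent cluster, so edges of $\Gamma_K$ have $D\le77L$.

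The two nodes of a wide pair lie in the same cluster, or in a cluster and its parent. In both cases they are joined in $\Gamma_K$ by at most three edges. Now let $v=m_0,\dots,m_j=w$ be the nodes of $\pth_\T(v,w)$. Consecutive terms of $\tilde m_0,\dots,\tilde m_j$ have $D\le3.63L$, so they are equal or wide. The $\Gamma_K$-paths between consecutive terms together contain $\pth_{\Gamma_K}(v,w)$. So $u$ is within $3\cdot77L$ of some $\tilde m_i$, and within $233L$ of $m_i$.
\end{proof}

\subsection{Links (proof of Proposition~\ref{p:forest})}

\emph{Part (i).} All nodes of $G$ are active. By Lemmas~\ref{l:cell} and~\ref{l:tree}(b),(c), edges of the trees $\Gamma_K$ have $d\lesssim\kappa$ and $r\lesssim\kappa$. Retained links have $\hat r\le\kappa^2$. Lemma~\ref{l:crude} now gives (i). We also see that every long edge is a link, so each cell lies in a single block.

\emph{Cores.} Let $g=(x,y)$ be a retained link. Just before $g$ was added, some edge $(x',y')$ of $\pth_\T(x,y)$, directed from $x$ to $y$, had its ends in different components. This edge has $r(x',y')\le r(x,y)\le2\kappa^2$, so it is eligible. It cannot have been examined earlier, so $\hat d(x,y)\le\hat d(x',y')$. Fix such an edge and call it the core of $g$. By Lemma~\ref{l:exchange},
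\begin{equation}\label{e:core}
d(x,x')+d(y,y')\lesssim r(x',y')\le2\kappa^2 .
\end{equation}

\emph{Part (ii).} Let $g$ be long, with core $f$. By \eqref{e:core}, $d(f)\ge0.9$. No short pair covers $f$, since short pairs have $d\lesssim\kappa$.

Suppose that another retained link $g_1=(x_1,y_1)$ covers $f$, with $x_1$ on the side of $x'$. The part of $\pth_\T(x_1,y_1)$ outside the core of $g_1$ has length $O(\kappa^2)$, so $f$ is also the core of $g_1$. Then $d(x,x_1)\lesssim\kappa^2$ and $r(x,x_1)\lesssim\tau/\sigma_x^2\lesssim\kappa^2$. Thus either $x=x_1$, or $(x,x_1)$ is eligible with $\hat d(x,x_1)<1/2$. The same holds for $y$ and $y_1$. Both $g$ and $g_1$ have $\hat d>1/2$. So $x$ was connected to $x_1$, and $y$ to $y_1$, before either link was examined. The two links could not both have been added, a contradiction.

Each component of $G-g$ is connected by short pairs and by retained links other than $g$. None of these covers $f$, so each component lies on one side of $f$. This proves (ii).

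\emph{Part (iii).} Let $g=(x,y)$ be a link inside a block $B$, with core $f=(x',y')$. By Lemma~\ref{l:near}, $\pth_\T(x,x')$ lies in the cell of $x$, and $\pth_\T(y',y)$ lies in the cell of $y$. These cells are different. So $f$ is the only edge covered by $g$ whose ends are not in a common cell.

By Lemma~\ref{l:cover}, no short pair covers $f$. If another link of $B$ covered $f$, then $f$ would be its core, and it would join the same two cells as $g$. This is impossible in a forest. As in part (ii), $f$ therefore separates the two components of $B-g$ in $\T$.

Let $v,w\in B$, and let $(x_i,y_i)$, $i=1,\dots,j$, be the links on $\pth_\F(v,w)$ in order. Their cores $(x_i',y_i')$ all lie on $\pth_\T(v,w)$. Set $y_0=y_0'=v$ and $x_{j+1}=x_{j+1}'=w$. A node $u\in\pth_\F(v,w)$ lies on the path from $y_i$ to $x_{i+1}$ in some tree $\Gamma_K$. By Lemma~\ref{l:cell}, it is within $233L$, in the metric $D$, of
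\[
\pth_\T(y_i,x_{i+1})\subseteq\pth_\T(y_i,y_i')\cup\pth_\T(y_i',x_{i+1}')\cup\pth_\T(x_{i+1}',x_{i+1}).
\]
The middle path is contained in $\pth_\T(v,w)$. By Lemma~\ref{l:near}, every node of the other two is within $L$ of $\pth_\T(v,w)$. So $D(u,m)\le234L$ for some $m\in\pth_\T(v,w)$, and Lemma~\ref{l:tree}(c) gives (iii).

\emph{Edges of $\T$ with small $r$.} Let $f=(a,b)$ be an edge of $\T$ with $r(f)\le\kappa^3$. It is eligible. Once it has been examined, $a$ and $b$ are joined by a walk of short pairs and of links with $\hat d\le\hat d(f)$. Some step $(x,y)$ of this walk covers $f$, with $x,a,b,y$ in order.

If this step is a short pair, then $a$ and $b$ share a cell by Lemma~\ref{l:cover}. Otherwise it is a link, and Lemma~\ref{l:exchange} gives $d(x,a)+d(b,y)\lesssim\kappa^3$. Then $r(x,y)\le2\kappa^3$, so the link is retained. If $d(f)\le1$, Lemma~\ref{l:near} puts $a$ in the cell of $x$ and $b$ in the cell of $y$. We conclude that every edge of $\T$ with $r\le\kappa^3$ and $d\le1$ has its ends connected in $\F$.

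Finally, let $r(f)\le\kappa^4$, with $d(f)$ arbitrary, and take $(x,y)$ as above. Each edge of $\pth_\T(x,a)$ has $d\le1$ and $r\lesssim\tau/\sigma_a^2\le\kappa^4$, hence $r\le\kappa^3$. By the previous case, $a$ is connected to $x$ in $\F$. Likewise $b$ is connected to $y$, and so $a$ is connected to $b$. \qed

\section*{Discussion}

For binary spins, the minimax ssTV risk is now determined up to constants for every $k$, and it is attained in polynomial time without assumptions on the parameters. We have not tried to optimize the constants, which are large.

Our proof does not extend to larger alphabets. It relies on a pairwise marginal being described by two biases and one additive length, which is what makes Step 4 a linear problem. For fixed $k$, we also do not know whether an efficient algorithm can replace $k\log(p/\delta)$ by $k\log p+\log(1/\delta)$. Finally, the factor $k$ in Theorem~\ref{t:robust} is sharp for misspecification measured on small sets, but it need not be sharp for corrupted samples.

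\appendix
\section{Properties of the divergence (proof of Lemma~\ref{l:div})}\label{a:div}

(a) We have $\phi(s,t)=(s+t)\,g\big(\frac{s-t}{s+t}\big)$, where $g(z)=z^2/(|z|+\lambda)$. Since $g''(z)=2\lambda^2/(|z|+\lambda)^3>0$, the function $\phi$ is convex and homogeneous of degree one. This gives joint convexity and data processing. Clearly $\phi(s,t)\le|s-t|$. By Cauchy--Schwarz, $z=2\TV$ satisfies $z^2\le\Delta\,(z+2\lambda)$, so $z\le\Delta+\sqrt{2\lambda\Delta}$.

(b), (c) Put $z=|s-t|$. Then $\phi(s,t)$ is within a factor two of $z^2/(z+\lambda t)$, and also of $z^2/(z+\lambda s)$. Since $\lambda\tau=\eps^2$, this gives (c). Both expressions increase with $z$, and grow by a factor of at most four when $z$ doubles. Part (b) follows because $|s-s'|\le2\max\{|s-t|,|t-s'|\}$.

(d) It suffices to show that, for $a,b\ge0$ and probability vectors $\mu,\nu$,
\begin{equation}\label{e:step}
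\sum_y\phi(a\mu(y),b\nu(y))-\phi(a,b)\lesssim a\,\Delta(\mu,\nu).
\end{equation}
Indeed, we apply \eqref{e:step} with $a,b$ the two probabilities of a prefix, sum over prefixes, and telescope in $i$. By continuity we may assume that all entries are positive.

Let $f(s)=\phi(1,s)$. Direct differentiation gives
\[
f''(s)=\frac{8\lambda^2}{(|s-1|+\lambda(1+s))^3}.
\]
Hence $sf''(s)\le8/(\lambda s)$. Splitting the range at $s=2$ also gives $\int_0^\infty sf''(s)\,ds\le28$.

Put $t=b/a$ and $\Lambda=\nu/\mu$, so that $\E_\mu\Lambda=1$. The left side of \eqref{e:step} equals
\[
a\,\E_\mu\big[f(t\Lambda)-f(t)-tf'(t)(\Lambda-1)\big]=a\,\E_\mu\int_I|t\Lambda-s|\,f''(s)\,ds ,
\]
where $I$ is the interval between $t$ and $t\Lambda$. On $I$ we have $|t\Lambda-s|\le s|\Lambda-1|$. The integral is therefore at most
\[
|\Lambda-1|\min\{28,\ 8|\log\Lambda|/\lambda\}\lesssim f(\Lambda).
\]
For the last inequality, note that $f(\Lambda)\ge|\Lambda-1|/4$ outside $[1/2,2]$. Inside that interval, $|\log\Lambda|\le2|\Lambda-1|$ and $f(\Lambda)\gtrsim\min\{|\Lambda-1|,(\Lambda-1)^2/\lambda\}$. Since $\E_\mu f(\Lambda)=\Delta(\mu,\nu)$, this proves \eqref{e:step}. \qed

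\end{document}
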